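\documentclass[10pt,a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{theo-intro}{Theorem}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\theoremstyle{remark}
\newtheorem{remarque}[theo]{Remark}
\newtheorem*{gloss}{Glossary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\vlk}{\mathrm{vlk}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\OC}{\mathrm{OC}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\wBP}{\mathrm{wBP}}
\newcommand{\RU}{\mathrm{R1}}
\newcommand{\RD}{\mathrm{R2}}
\newcommand{\RT}{\mathrm{R3}}

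\begin{document}

\title[Welded links up to some local moves]{A short proof of the classification of welded links up to some local moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Audoux, Bellingeri, Meilhan and Wagner used virtual linking numbers to classify welded links up to fused moves, virtual conjugations, crossing changes and welded band-pass moves. We give a short and self-contained proof of these four classifications, which applies equally to links and to string links. Its main step is a direct realization of the fused move by two welded band-pass moves. What remains is a computation in a free abelian group.
\end{abstract}

\maketitle

\section*{Introduction}

A local move on link diagrams defines an equivalence relation, and one would like to recognize this relation by computable invariants. The model is the theorem of Murakami and Nakanishi \cite{MN}, by which the $\Delta$ move preserves the linking numbers and nothing else. The question can also be asked for virtual links \cite{Kauffman,GPV} and for their welded quotient, which originates in \cite{FRR}. In that setting each linking number splits in two: for $i\neq j$, the \emph{virtual linking number} $\vlk_{ij}$ is the sum of the signs of the crossings at which component $i$ lies above component $j$. We set $\vlk_{i*}=\sum_{k\neq i}\vlk_{ik}$.

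Audoux, Bellingeri, Meilhan and Wagner \cite{ABMW} answered the question for four moves, whose definitions are recalled in Section \ref{sec:moves}. The purpose of this note is to give a simpler proof of their main theorem.

\begin{theo-intro}[{\cite[Thm 1]{ABMW}}]\label{th:main}
Two welded links, or two welded string links, with $n$ ordered and oriented components are related
\begin{itemize}
\item by $\F$ moves if and only if they have the same $\vlk_{ij}$'s;
\item by $\VC$ moves if and only if they have the same $(\vlk_{ij}+\vlk_{ji})$'s;
\item by $\CC$ moves if and only if they have the same $(\vlk_{ij}-\vlk_{ji})$'s;
\item by $\wBP$ moves if and only if they have the same $(\vlk_{ij}+\vlk_{ji})$'s and the same $\vlk_{i*}$'s modulo $2$.
\end{itemize}
\end{theo-intro}

As in \cite{ABMW}, a comparison with the classical classifications then yields the extension result.\footnote{The second item is misprinted in Theorem 2 of the arXiv version of \cite{ABMW}. We state it as it is proved in Section 3.2 of that paper.}

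\begin{theo-intro}[{\cite[Thm 2]{ABMW}}]\label{th:ext}
Regarding a classical diagram as a welded one induces injections
\begin{itemize}
\item from links modulo $\Delta$ to welded links modulo $\F$;
\item from links modulo $\Delta$ to welded links modulo $\VC$;
\item from links modulo $\BP$ to welded links modulo $\wBP$.
\end{itemize}
\end{theo-intro}

The first item of Theorem \ref{th:main} is the classification of fused links. It was also obtained by Okabayashi \cite{Oka} and by Nasybullov \cite{Nas}, and the case of knots is due to Kanenobu \cite{Kanenobu} and Nelson \cite{Nelson}. The second and third items follow quickly from it. The difficulty lies in the fourth, for which we know of no proof other than that of \cite{ABMW}; later papers such as \cite{Colombari,Nikonov} quote the result.

That proof has two stages. First, it shows by diagrammatic deformations that $\wBP$ generates, in turn, the $4$--move, an auxiliary move $\mathrm{M}$, the under-commute move, and finally $\F$. A separate deformation gives the sign reversal. Second, it proceeds by induction on the number of strands of a string link. This uses a group structure, which comes from the theorem that every welded string link is a welded braid up to self-virtualization \cite{ABMW2}. The case of links is then deduced by closure.

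None of these steps is needed here. For the first stage, we observe that any two adjacent arrow heads in a Gauss diagram can be made part of a band-pass configuration by two Reidemeister 2 moves. A $\wBP$ move turns these two heads into tails, across which any other tail can slide, and the inverse move turns them back. Taking one of the two heads to be that of a kink gives $\F$. For the second stage, we observe that the classes of any move which generates $\F$ are the cosets of a subgroup of $\Z^{n(n-1)}$. For $\wBP$, finding this subgroup amounts to the standard fact that triangles span the cycle space of a complete graph. The proof of Theorem \ref{th:main} relies on no outside result except the description of welded objects by Gauss diagrams.

Several ingredients are borrowed. Sorting a Gauss diagram by commuting arrow ends is the method of Nelson \cite{Nelson}, and trading one commutation for another by means of $\RD$ and $\RT$ moves goes back to \cite{Kanenobu,Nelson}. The reduction of all cases to $\F$ is the strategy of \cite{ABMW}, and so is the idea of reversing an arrow temporarily in order to use the over-commute move, which is applied there to $\VC$ and $\CC$. Our arguments for the first three items are thus essentially the known ones, included for completeness. The simplification lies in the $\wBP$ case of Proposition \ref{prop:generate} and in the coset argument of Section \ref{sec:class}.

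\medskip

Section \ref{sec:def} fixes the conventions. Section \ref{sec:local} defines the moves and shows that each of $\F$, $\VC$, $\CC$ and $\wBP$ allows arrow ends to commute. Both theorems are proved in Section \ref{sec:inv}.

\begin{gloss}
The acronyms are those of \cite{ABMW}.
\[
\begin{array}{llcll}
\RU,\RD,\RT & \text{Reidemeister moves} &\quad& \OC & \text{over-commute move}\\
\F & \text{fused move} && \SR & \text{sign reversal}\\
\CC & \text{crossing change} && \VC & \text{virtual conjugation}\\
\BP & \text{unoriented band-pass move} && \wBP & \text{welded band-pass move}
\end{array}
\]
\end{gloss}

\section{Welded links and string links}\label{sec:def}

\subsection{Virtual diagrams}

Fix $n\geq1$. A \emph{virtual diagram} is a generic planar immersion of $n$ ordered and oriented components, each double point being a classical or a virtual crossing. The components are circles for links, and intervals with fixed endpoints for string links; the proof of Theorem \ref{th:main} does not distinguish between the two cases. \emph{Welded links} and \emph{welded string links} are the classes of such diagrams under the \emph{welded Reidemeister moves}, namely the classical, virtual and mixed Reidemeister moves and the over-commute move.

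A \emph{local move} exchanges two given pictures inside a disk, and may be performed in either direction. As in \cite{ABMW}, the pieces of strands in these pictures are \emph{unoriented}: the move is allowed whatever their orientations, and whatever components they belong to.

\subsection{Gauss diagrams}

The \emph{Gauss diagram} of a virtual diagram consists of the $n$ components together with one signed \emph{arrow} for each classical crossing. The \emph{tail} of the arrow is the upper preimage of the crossing and its \emph{head} is the lower one. Tails and heads are called \emph{ends}, and two ends are \emph{adjacent} if they are consecutive on a component.

Gauss diagrams correspond bijectively to virtual diagrams modulo virtual and mixed Reidemeister moves \cite{GPV}. A local move can be performed on any Gauss diagram in which the arrows of its picture appear on disjoint intervals containing no other ends. Indeed, one may draw the disk first, and complete the virtual diagram outside it. Welded objects are therefore Gauss diagrams modulo the following moves.
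\begin{itemize}
\item $\RU$ adds or deletes an arrow with adjacent ends, of either sign and direction.
\item $\RD$ adds or deletes two arrows of opposite signs, with adjacent tails and adjacent heads, in any order. We call such arrows \emph{twins}.
\item $\OC$ exchanges two adjacent tails.
\item $\RT$ applies to a \emph{triangle}, that is, to three intervals and three arrows read from one side of a Reidemeister 3 move, for some orientation of its pieces (Figure \ref{fig:TS}). It exchanges the two ends on each of the three intervals.
\end{itemize}

\begin{nota}
The tail of an arrow $x$ is also written $x$, and its head is written $\bar x$. A word such as $t\,\bar x\,\bar y$ lists consecutive ends along a component.
\end{nota}

\section{Local moves and the commutation of arrow ends}\label{sec:local}

\subsection{The moves}\label{sec:moves}

On Gauss diagrams, the moves of \cite{ABMW} act as follows.
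\begin{itemize}
\item $\F$ exchanges a tail with an adjacent head of another arrow.
\item $\VC$ reverses an arrow and keeps its sign.
\item $\CC$ reverses an arrow and changes its sign.
\item $\SR$ changes the sign of an arrow.
\end{itemize}
The band-pass moves apply to a \emph{square}, that is, to four intervals and four arrows read from the picture of two parallel pieces passing over two other parallel pieces, for some orientation of the four pieces (Figure \ref{fig:TS}).
\begin{itemize}
\item $\BP$ performs $\CC$ on the four arrows of a square.
\item $\wBP$ is $\BP$ followed by $\SR$ at one \emph{marked} corner of the picture. In other words, it performs $\VC$ on the marked arrow and $\CC$ on the other three.
\end{itemize}
The marked corner is fixed once and for all, and its position plays no role below.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick]
\draw[->] (0,0) -- (3,0) node[right]{$B$};
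\draw[white,line width=6pt] (2.5,-0.5) -- (1.1,1.6);
\draw (2.5,-0.5) -- (1.1,1.6);
\draw[white,line width=6pt] (0.5,-0.5) -- (1.9,1.6);
\draw (0.5,-0.5) -- (1.9,1.6);
\node[below] at (0.5,-0.5) {$P$};
\node[below] at (2.5,-0.5) {$Q$};
\node at (0.65,0.25) {$x$};
\node at (2.35,0.25) {$y$};
\node at (1.85,1) {$z$};
\begin{scope}[xshift=5.5cm]
\draw[->] (0,0) -- (3,0) node[right]{$B$};
\draw (0,1) -- (3,1) node[right]{$B'$};
\draw[white,line width=6pt] (1,-0.5) -- (1,1.6);
\draw (1,-0.5) -- (1,1.6);
\draw[white,line width=6pt] (2,-0.5) -- (2,1.6);
\draw (2,-0.5) -- (2,1.6);
\node[below] at (1,-0.5) {$P$};
\node[below] at (2,-0.5) {$Q$};
\node at (0.72,0.25) {$x$};
\node at (2.28,0.25) {$y$};
\node at (0.72,1.25) {$u$};
\node at (2.28,1.25) {$v$};
\end{scope}
\end{tikzpicture}
\caption{The pictures defining a triangle and a square}\label{fig:TS}
\end{figure}

\begin{defi}
Two diagrams are \emph{$\mu$--equivalent} if they are related by the local move $\mu$ and welded Reidemeister moves. The move $\mu$ \emph{w--generates} a move $\nu$ if any two diagrams that differ by $\nu$ are $\mu$--equivalent.
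\end{defi}

\subsection{Relations between the moves}

The following lemma settles all the sign conditions that we shall meet.

\begin{lemme}\label{lem:complete}
Let $\bar x\,\bar y$ be two adjacent heads, the signs of $x$ and $y$ being arbitrary. One $\RD$ move completes $x$ and $y$ to a triangle, and two $\RD$ moves complete them to a square, having $\bar x\,\bar y$ as one of its intervals. The new ends lie next to the tails of $x$ and $y$ and, for the square, next to one further point, which may be chosen anywhere away from these ends and from $\bar x\,\bar y$.
\end{lemme}

\begin{proof}
In either picture of Figure \ref{fig:TS}, the piece $B$ passes under $P$ and then under $Q$. Orient $P$ so that the first of these crossings has the sign of $x$, and orient $Q$ so that the second has the sign of $y$. Orient $B'$ arbitrarily. Now identify $B$, $P$ and $Q$, preserving orientations, with small intervals around $\bar x\,\bar y$, around the tail of $x$, and around the tail of $y$. Identify $B'$ with a small interval around the further point.

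Only the arrow $z$, or the arrows $u$ and $v$, are missing. Insert each of them with the sign and position prescribed by the picture, together with a twin whose ends lie just outside the intervals. This is possible because each interval carries only two ends of the picture, so that each of these ends has a free side. Each insertion is an $\RD$ move.
\end{proof}

\begin{prop}\label{prop:commute}
Exchanging two adjacent ends does not change the $\F$--equivalence class.
\end{prop}

\begin{proof}
The two ends of a single arrow are exchanged by two $\RU$ moves. For distinct arrows, $\OC$ or $\F$ applies unless both ends are heads. Given adjacent heads $\bar x\,\bar y$, complete $x$ and $y$ to a triangle and perform $\RT$. This exchanges the ends on each of $B$, $P$ and $Q$. The exchanges on $P$ and $Q$ each involve a tail, so they can be undone by $\OC$ or $\F$. It remains to delete $z$ and its twin by $\RD$.
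\end{proof}

\begin{prop}\label{prop:generate}
Each of $\VC$, $\CC$ and $\wBP$ w--generates $\F$.
\end{prop}

\begin{proof}
We must turn $t\,\bar x$ into $\bar x\,t$, where $t$ and $x$ are distinct arrows. With $\VC$ or $\CC$, reverse $x$, perform $\OC$, and reverse $x$ again.

With $\wBP$, we first show that \emph{the tail of a third arrow $t$ can cross two adjacent heads $\bar x\,\bar y$}. Complete $x$ and $y$ to a square, leaving $t$ adjacent to $\bar x$, and call $u'$, $v'$ the twins of $u$, $v$. Then perform the sequence below. Its last three columns are read along or against the orientation, as the picture dictates.
\[
\begin{array}{r|c|c|c|c}
 & \text{near }B & \text{near }P & \text{near }Q & \text{near }B'\\ \hline
 \rule{0pt}{2.6ex} & t\,\bar x\,\bar y & x & y & \\
 \text{two }\RD & t\,\bar x\,\bar y & x\,u\,u' & y\,v\,v' & \bar u'\,\bar u\,\bar v\,\bar v'\\
 \wBP & t\,x\,y & \bar x\,\bar u\,u' & \bar y\,\bar v\,v' & \bar u'\,u\,v\,\bar v'\\
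 \text{two }\OC & x\,y\,t & \bar x\,\bar u\,u' & \bar y\,\bar v\,v' & \bar u'\,u\,v\,\bar v'\\
 \wBP & \bar x\,\bar y\,t & x\,u\,u' & y\,v\,v' & \bar u'\,\bar u\,\bar v\,\bar v'\\
 \text{two }\RD & \bar x\,\bar y\,t & x & y &
\end{array}
\]
The $\OC$ moves carry $t$ from one side of $B$ to the other and leave the contents of the four intervals unchanged. The second $\wBP$ move can therefore be taken to be the inverse of the first. In particular it is allowed, and it restores all the signs.

To cross a single head, let $y$ be a kink and apply what we have just shown:
\[
t\,\bar x\ \xrightarrow{\ \RU\ }\ t\,\bar x\,\bar y\,y\ \longrightarrow\ \bar x\,\bar y\,t\,y\ \xrightarrow{\ \OC\ }\ \bar x\,\bar y\,y\,t\ \xrightarrow{\ \RU\ }\ \bar x\,t.\qedhere
\]
\end{proof}

\begin{remarque}
The signs that the arrows carry between the two band-pass moves are never used, so the same proof shows that $\BP$ w--generates $\F$. We claim no novelty for this statement. The move $\BP$ and its oriented versions are studied on welded objects in \cite{Satoh,NNSY,Colombari}.
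\end{remarque}

\section{Complete invariants}\label{sec:inv}

\subsection{Classifications}\label{sec:class}

Let $\Lambda$ be the free abelian group with basis $(e_{ij})_{1\leq i\neq j\leq n}$. Set $e_{ii}=0$ and $s_{ij}=e_{ij}+e_{ji}$. For a Gauss diagram $G$, let
\[
\vlk(G)=\sum_{i\neq j}\vlk_{ij}(G)\,e_{ij}\in\Lambda.
\]
An arrow of sign $\e$ from component $i$ to component $j$ contributes $\e e_{ij}$ to this sum. Hence $\vlk$ is unchanged by $\RU$ and $\RD$. It is also unchanged by $\RT$, $\OC$ and $\F$, which only permute ends along the components.

\begin{prop}\label{prop:F}
Two Gauss diagrams $G$ and $G'$ are $\F$--equivalent if and only if $\vlk(G)=\vlk(G')$.
\end{prop}

\begin{proof}
Only the ``if'' part remains. By Proposition \ref{prop:commute}, the ends on each component can be permuted at will. We can thus delete by $\RU$ every arrow with both ends on one component, and delete by $\RD$ every pair of arrows of opposite signs from $i$ to $j$. This leaves, for each $i\neq j$, exactly $|\vlk_{ij}|$ arrows from $i$ to $j$, all with the sign of $\vlk_{ij}$. Two such diagrams with the same $\vlk$ differ only in the order of their ends.
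\end{proof}

\begin{defi}
A \emph{variation} of a local move $\mu$ is an element $\vlk(H')-\vlk(H)$, where $H$ and $H'$ differ by one $\mu$ move. We denote by $N_\mu$ the subgroup of $\Lambda$ generated by the variations of $\mu$.
\end{defi}

\begin{lemme}\label{lem:coset}
Suppose that $\mu$ w--generates $\F$. Then $G$ and $G'$ are $\mu$--equivalent if and only if $\vlk(G')-\vlk(G)\in N_\mu$.
\end{lemme}

\begin{proof}
The condition is clearly necessary. Since moves are reversible, every element of $N_\mu$ is a sum of variations. By Proposition \ref{prop:F}, it is then enough to show that, for every variation $d$, any $G$ is $\mu$--equivalent to a diagram on which $\vlk$ equals $\vlk(G)+d$.

Choose a move $H\to H'$ with variation $d$. By adding the same arrows to $H$ and $H'$, away from the intervals where the move takes place, we can arrange that $\vlk(H)=\vlk(G)$. Then $G$ is $\F$--equivalent to $H$, hence $\mu$--equivalent to $H'$.
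\end{proof}

\begin{prop}\label{prop:N}
An element $\sum a_{ij}e_{ij}$ of $\Lambda$ belongs
\begin{itemize}
\item to $N_{\VC}$ if and only if $a_{ij}+a_{ji}=0$ for all $i\neq j$;
\item to $N_{\CC}$ if and only if $a_{ij}-a_{ji}=0$ for all $i\neq j$;
\item to $N_{\wBP}$ if and only if all the $a_{ij}+a_{ji}$ and all the $\sum_{k\neq i}a_{ik}$ are even.
\end{itemize}
\end{prop}

\begin{proof}
The variations of $\VC$ are the $\pm(e_{ij}-e_{ji})$, and those of $\CC$ are the $\pm(e_{ij}+e_{ji})$. This gives the first two items.

For the third, we first check that $2\Lambda\subset N_{\wBP}$. Given $i\neq j$, put the upper piece through the marked crossing on component $j$, and the other three pieces on component $i$. Only two arrows of the square then contribute to $\vlk$. Orient the lower pieces so that the marked one is positive and the other is negative. After the move, both go from $i$ to $j$ and both are positive. The variation is therefore $2e_{ij}$.

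We may now work modulo $2\Lambda$, and view a sum of $s_{ij}$'s as a graph on the vertices $1,\dots,n$, with $s_{ij}$ as the edge $ij$. The stated conditions say exactly that $\sum a_{ij}e_{ij}$ reduces to such a graph, and that all its degrees are even. A $\wBP$ move with upper pieces on components $i,j$ and lower pieces on components $k,l$ reverses four arrows, so its variation reduces to
\begin{equation}\label{eq:walk}
s_{ik}+s_{kj}+s_{jl}+s_{li}.
\end{equation}
The indices here are arbitrary, and need not be distinct. This is a closed walk, so all its degrees are even.

Conversely, taking $j=l=n$ in \eqref{eq:walk} gives the $3$--cycle $s_{ik}+s_{kn}+s_{ni}$. Given a graph with even degrees, add this $3$--cycle for each of its edges $ik$ with $i,k<n$. In the resulting graph the degrees are still even, and every edge contains $n$. Each vertex $i<n$ then has degree at most one, hence zero, and no edge is left. The given graph is thus a sum of elements of the form \eqref{eq:walk}.
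\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The first item is Proposition \ref{prop:F}. By Proposition \ref{prop:generate}, Lemma \ref{lem:coset} applies to $\VC$, $\CC$ and $\wBP$, and Proposition \ref{prop:N} translates it into the other three items.
\end{proof}

\begin{remarque}
The Gauss diagram form of $\wBP$ is given in \cite{ABMW} with the sign conditions dropped. This defines the same equivalence relation. Indeed, that form includes the move used here, and its variations still reduce to \eqref{eq:walk}, so that they lie in $N_{\wBP}$.
\end{remarque}

\begin{remarque}
The map $\vlk$ is onto $\Lambda$, and it is additive under the stacking of string links. We therefore also recover the isomorphisms of \cite[Sec 3.1]{ABMW}: the monoids of welded string links modulo $\F$, $\VC$, $\CC$ and $\wBP$ are the groups
\[
\Z^{n(n-1)},\qquad \Z^{\frac{n(n-1)}2},\qquad \Z^{\frac{n(n-1)}2},\qquad \Z_2^{\frac{n(n-1)}2}\oplus\Z_2^{n-1}.
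\]
In the last case, the $(\vlk_{ij}+\vlk_{ji})$'s can be prescribed using the $e_{ij}$ with $i<j$, and then the $\vlk_{i*}$'s with $i<n$ using the $s_{in}$. The parity of $\vlk_{n*}$ is determined by the identity $\sum_i\vlk_{i*}=\sum_{i<j}(\vlk_{ij}+\vlk_{ji})$. For $n=1$ we have $\Lambda=0$, so the four moves unknot every welded knot and every welded long knot.
\end{remarque}

\subsection{Extensions of classical moves}

Recall that $\Delta$ is the analogue of $\RT$ in which each of the three pieces passes over one of the others and under the remaining one. We use two classical results on ordered oriented links, in the form recalled in \cite{ABMW}. Two such links are related by $\Delta$ moves if and only if they have the same linking numbers $\lk_{ij}$ \cite[Thm 1.1]{MN}. They are related by $\BP$ moves if and only if they have the same sums $\sum_{k\neq i}\lk_{ik}$ modulo $2$; see \cite[Thm A.2]{MN} and \cite[Thm 11.6.7]{Kawauchi}.

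\begin{proof}[Proof of Theorem \ref{th:ext}]
A $\Delta$ move only permutes arrow ends, so it preserves $\vlk$. The variation of a $\BP$ move reduces to \eqref{eq:walk} modulo $2$, so it lies in $N_{\wBP}$. By Theorem \ref{th:main}, the three maps are well defined. On a classical diagram, $\vlk_{ij}=\vlk_{ji}=\lk_{ij}$. Hence the $\F$--class and the $\VC$--class of a classical link each determine its linking numbers, and its $\wBP$--class determines the sums $\sum_{k\neq i}\lk_{ik}$ modulo $2$. Injectivity follows from the two classical results.
\end{proof}

\end{document}
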